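\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Two-phase dispersive shock waves in the Riemann problem\\ for Calogero--Sutherland hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behaviour of Calogero--Sutherland hydrodynamics for a step with arbitrary positive densities and arbitrary velocities. El, Nguyen and Smyth found six wave patterns for this problem and described five of them formally by dispersive shock wave (DSW) fitting. We construct a solution from the resolvent of a self-adjoint operator and prove explicit asymptotics, including phases, for all six. The predicted edge speeds and mean levels are correct, but the predicted wave forms are not. The DSWs have two phases, and the expansion fans and the intermediate shelf carry oscillations that do not decay. For a fluid initially at rest, the density is unbounded if the initial density ratio exceeds $7+4\sqrt3$.
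\end{abstract}

\section{Introduction}

When a compressive step is released in a dispersive medium, the shock of gas dynamics is replaced by an expanding wavetrain, the dispersive shock wave (DSW). Its standard description is a single-phase periodic wave whose parameters depend on $x/t$, with solitons at one edge and linear waves at the other \cite{GP,EH}. The DSW fitting method \cite{El} assumes this structure and extracts the edge speeds from the linear dispersion relation.

El, Nguyen and Smyth \cite{ENS} extended the method to nonlocal dispersion of Benjamin--Ono (BO) type. Their main application was Calogero--Sutherland (CS) hydrodynamics \cite{Pol,ABW}. With the coupling constant scaled to one, it reads
\begin{equation}\label{CS}
\rho_t+(\rho v)_x=0,\qquad
v_t+\Big(\frac{v^2}2+\frac{\pi^2\rho^2}2-\frac{\rho_{xx}}{4\rho}+\frac{\rho_x^2}{8\rho^2}-\pi|D|\rho\Big)_x=0,
\end{equation}
where $D=-i\partial_x$. The substitution $\rho=|u|^2$, $v=\partial_x\arg u-\pi\rho$ relates \eqref{CS} to the focusing Calogero--Moser derivative NLS equation \cite{ABW,GL},
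\begin{equation}\label{CM}
iu_t+\tfrac12u_{xx}+2\pi u\,D\Pi|u|^2=0 .
\end{equation}
Here $\Pi=\Pi_+$ and $\Pi_-$ project onto positive and negative wavenumbers. In the Riemann problem, $(\rho,v)$ is initially $(\rho_L,v_L)$ for $x<0$ and $(\rho_R,v_R)$ for $x>0$, with $\rho_L,\rho_R>0$ and the two states distinct. For $J=L,R$ put
\[
a_J=v_J-\pi\rho_J,\quad b_J=v_J+\pi\rho_J,\quad I_J=(a_J,b_J),\quad \ell_J=2\pi\rho_J .
\]
The initial datum is then $u_0=\sqrt{\rho_J}\,e^{ib_Jx}$ on each half-line.

The six orderings of $a_L,b_L,a_R,b_R$ give the six patterns of \cite{ENS}. Five were described there as combinations of single-phase DSWs, smooth expansion fans and constant states. The sixth, in which two DSWs overlap, was studied only numerically.

Rigorous work on \eqref{CM} has concerned other data. Following G\'erard's explicit formula for the BO equation \cite{Ger}, Killip, Laurens and Vi\c san \cite{KLV} obtained one for decaying solutions with only positive wavenumbers. Chen \cite{Chen} (defocusing case) and Sun \cite{Sun} (focusing case) extended it to a nonzero background. Such formulas have given the weak zero-dispersion limit of \eqref{CM} \cite{Bad} and strong asymptotics for BO shock waves with rational data \cite{BGGM}. Multiphase solutions of \eqref{CM} were constructed by Matsuno \cite{Mat}. Chen and Pelinovsky \cite{CP} observed that the two branches of the linear dispersion relation collide at the wavenumber $2\pi\rho$. We know of no earlier long-time theorem for \eqref{CM} with step data.

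In this paper we prove such a theorem for all six patterns. The density is asymptotic to
\[
\bar\rho(x/t)-\frac1\pi\,\partial_x\arg(1-T_1-T_2-T_3),
\]
where the $T_j$ are explicit modulated exponentials, at most two of which are present on any ray. The mean $\bar\rho$ is that of a freely streaming Fermi sea, as kinetic theory suggests \cite{BKMC}. The oscillations differ at leading order from those assumed in \cite{ENS}, because a sharp step excites the collision found in \cite{CP}.

Solutions of \eqref{CM} can blow up \cite{KKK}, and step data lie outside the known well-posedness classes. We therefore construct a solution, allowing a discrete set of singular points at each time. All our results concern this solution. We do not prove uniqueness among rough solutions.

\section{The step problem}

\subsection{Integrable theory}

We write $\rho_0,a,b$ for the step functions with the values above, and $z=x+i\eta$. Throughout, $\chi$ is a smooth, even, compactly supported cutoff equal to $1$ near $0$. For $t>0$, the operator
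\[
\A=y+t\,(D-2\pi u_0\Pi\bar u_0)
\]
on $L^2(\R,dy)$ is a bounded symmetric perturbation of $y+tD$, and so is self-adjoint. The bracket is the Lax operator of \cite{GL}, taken on all of $L^2$ as in \cite{CFL}. The combination $\A$ is the continuum version of the projection method for Calogero particles \cite{OP} and underlies the formulas cited above.

For $\eta\ne0$ there is a unique $f=f(z)\in L^2$ with $(\A-z)f=u_0$, since $(1-\chi)u_0/y$ solves this equation up to an error in $L^2$. The spectral theorem, applied to $f(i)$, gives a positive measure $\varrho_t$ such that
\begin{equation}\label{spec}
\|f(z)\|^2=\int\frac{d\varrho_t(x')}{|x'-z|^2},\qquad
V(z):=\langle f(z),f(\bar z)\rangle=\int\frac{d\varrho_t(x')}{(x'-z)^2}.
\end{equation}
Thus $\eta\|f\|^2/\pi$ is the Poisson integral $P_\eta\varrho_t(x)$, and $V(x+i0)=-2\pi D\Pi\varrho_t$. For $\eta>0$ put
\[
h=\bar u_0f,\qquad H=1+2\pi t\,\Pi h,\qquad E(w)=e^{i(w-z)^2/2t},\qquad \varpi=i\sqrt{2\pi it},
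\]
and define
\begin{equation}\label{u}
u(t,z)=\frac1{\sqrt{2\pi it}}\int_{e^{i\pi/4}\R}E\,u_0H\,dw .
\end{equation}
Here $u_0$ is continued analytically from each half-line, and $H$ is continued as in the proof below.

\begin{theorem}\label{th1}
For each $t>0$, $u(t,\cdot)$ continues analytically to the real axis. There is a closed set $\Sigma\subset(0,\infty)\times\R$, discrete at each fixed time, such that $\varrho_t$ equals $|u|^2dx$ plus atoms on $\Sigma$. Off $\Sigma$, the function $u$ is real-analytic in $(t,x)$ and solves \eqref{CM}, with $D\Pi|u|^2$ understood as $D\Pi\varrho_t$. As $t\to0$, $u\to u_0$ in $L^2_{\rm loc}$ and $\varrho_t\to\rho_0\,dx$ weakly.
\end{theorem}

\begin{proof}
\emph{Continuation in $z$.} The equation for $h$ is
\begin{equation}\label{h}
(tD+w-z+tb)h=\rho_0H,\qquad h/\sqrt{\rho_0}\ \text{ continuous at }0 .
\end{equation}
Pose it on the contour $\C$ formed by the rays $\arg w=-3\pi/4$ and $\arg w=-\pi/4$, oriented from left to right. Replace $\Pi$ by the upper boundary value $C$ of the Cauchy integral, which is bounded on $L^2(\C)$. The operator on the left of \eqref{h} has a Volterra inverse $G$, with kernel
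\[
\frac it\,\frac{\rho_0(w)\,(Eu_0)(w')}{\rho_0(w')\,(Eu_0)(w)},\qquad w'\text{ preceding }w .
\]
This kernel is $O(e^{-c||w|^2-|w'|^2|})$, locally uniformly for complex $z$ and for $t$ near the positive axis. By Schur's test $wG$ is bounded. Hence $G$ is compact, and $h=G\rho_0+2\pi tG\rho_0Ch$ is an analytic Fredholm equation in $L^2(\C)$.

Let $t,\eta>0$ and let $h$ solve it. Then $H$ is holomorphic above $\C$, and $H-1$ is uniformly square integrable on half-lines there. Continue $h$ into the two sectors between $\C$ and $\R$ by integrating \eqref{h}: on the left from infinity in the direction $e^{-3\pi i/4}$, and on the right radially from $0$. Along these paths the kernel is $O(e^{-c|w-w'|})$. Applying this bound to $h-\rho_0/(w-i)$ shows that $h$ is uniformly square integrable on rays. The Cauchy integral can therefore be moved to $\R$, where $h$ solves the original problem.

The same argument and the self-adjointness of $\A$ show that the homogeneous equation has only the zero solution. By the analytic Fredholm theorem, $h$ and $u$ are meromorphic in $z\in\mathbb C$. They are jointly analytic in $(t,z)$ wherever the Fredholm equation is uniquely solvable. Let $\Sigma$ be the set of real points where it is not.

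\emph{The equation.} On $\C$, write \eqref{h} as $\mathcal Bh=\rho_0$, where $\mathcal B=w-z+t(D+b-2\pi\rho_0C)$. Then
\[
\mathcal Bh_z=h,\quad \mathcal Bh_{zz}=2h_z,\quad t\mathcal Bh_t=(w-z)h-\rho_0,\quad
[\mathcal B,w]g=-itg+it\rho_0\int_\C g .
\]
Also $wh_z\in L^2(\C)$, because $wG$ is bounded. Put $\tilde V=\int_\C h_z$. These relations show that $\mathcal B$ annihilates the $L^2$ function
\[
th_t+h+(z-w)h_z-\tfrac{it}2h_{zz}+it\tilde Vh,
\]
which is therefore zero. Equivalently,
\[
\phi=t^{1/2}Eu_0h/\rho_0=it^{-1/2}\int^wEu_0H
\quad\text{satisfies}\quad i\phi_t+\tfrac12\phi_{zz}=\tilde V\phi .
\]
Continue in $w$ from the right-hand ray and let $w\to\infty e^{i\pi/4}$. This gives the same equation for $u$.

To identify $\tilde V$, note that $g_X=f_z/(1+iy/X)$ tends to $f_z$ in the graph norm of $\A$ as $X\to\infty$. Computing $H_z(iX)$ first on $\C$ and then on $\R$, we get
\[
\tilde V=\lim\frac Xt H_z(iX)=\lim\int\bar u_0g_X=\lim\langle(\A-z)g_X,f(\bar z)\rangle=V .
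\]

\emph{The density.} For $y>0$,
\begin{equation}\label{out}
\varpi u=tE(y)f(y)+i\int_y^{y+\infty e^{i\pi/4}}Eu_0H\,dw .
\end{equation}
Let $z$ approach a real point outside $\Sigma$. The last term divided by $E(y)$ stays bounded in $L^2(0,\infty)$, and $f$ stays bounded in $L^2(-\infty,0)$. Since $|E(y)|=e^{\eta(y-x)/t}$, we obtain $\eta\|f\|^2\to\pi|u|^2$ locally uniformly. So $\varrho_t=|u|^2dx$ off $\Sigma$. As $\varrho_t$ is locally finite, $u$ has no real poles.

\emph{A bound for $u$.} Let $d=1+t$, $|x|\lesssim d$ and $0<\eta\lesssim t/d$. Let $\omega(y)=d^{-1}\omega_0(y/d)$ be a smooth bump of integral one, placed so far to the right that $Eu_0$ has local wavenumber at least $d/t$ on its support. Average \eqref{out} against $\omega$.

For $s>0$ put $g_s(y)=\omega(y)(Eu_0)(y+se^{i\pi/4})$. Then $\|g_s\|_{L^1}\lesssim e^{-csd/t}$. One integration by parts in the Fourier transform gives $\|\Pi_-g_s\|\lesssim d^{-1}e^{-csd/t}$. Only $\Pi_-g_s$ pairs with the Hardy function $H(\cdot+se^{i\pi/4})-1$, whose norm is $O(t\|f\|)$. Hence
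\begin{equation}\label{avg}
\Big|u-\frac t\varpi\int\omega Ef\,dy\Big|\lesssim\frac{\sqrt t}d\Big(1+\frac td\|f\|\Big).
\end{equation}

\emph{The initial datum.} As $t\to0$, $\A$ tends to $y$ in the strong resolvent sense. Thus $f(z)\to u_0/(y-z)$ and $\varrho_t\to\rho_0\,dx$.

Now take $z=x+it$ and let $f^0=(i/tE)\int_{-\infty}^yEu_0$, which solves $(y+tD-z)f^0=u_0$. The resolvent bound gives $\|f-f^0\|\lesssim\|\Pi\bar u_0f^0\|$. Fresnel's integral shows that, for $x\ne0$,
\[
\sqrt t\,e^{i(y-x)^2/2t}f^0\to i\sqrt{2\pi i}\,u_0(x)e^{x-y}\one_{y>x}\quad\text{in }L^2,
\]
with norms bounded uniformly in $x$. The chirp $e^{-i(y-x)^2/2t}$ has large negative wavenumber on $y>x$, so $\sqrt t\,\|\Pi\bar u_0f^0\|\to0$. By \eqref{avg}, $u(t,x+it)\to u_0(x)$ boundedly.

For $0<\eta\le t$, \eqref{spec} and \eqref{avg} bound the local $L^2$ norm of $u(t,\cdot+i\eta)$ by $C\sqrt{t/\eta}$. So, for a test function $\theta$,
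\[
\int\theta\,[u(t,x+it)-u(t,x)]\,dx=-i\int_0^t\!\!\int\theta'u\,dx\,d\eta=O(t).
\]
Thus $u\to u_0$ weakly. The convergence is strong because $|u|^2dx\le\varrho_t\to|u_0|^2dx$.
\end{proof}

\subsection{Scattering by the step}

Put $\Delta_a=a_L-a_R$, $\Delta_b=b_L-b_R$, $K=b_L-a_R$ and $p_*=(\rho_Rv_L-\rho_Lv_R)/(\rho_R-\rho_L)$. We call $\xi$ \emph{regular} if $\xi\notin\{a_L,b_L,a_R,b_R,p_*\}$. For regular $\xi$ set
\[
k_1=\xi-b_L,\quad k_2=\xi-a_R,\quad k_3=\xi-a_L,\quad k_4=\xi-b_R,\quad k_*=\xi-p_* .
\]
For $\Im p>0$, with principal logarithms, define
\begin{equation}\label{N}
\alpha(p)=\frac1{2\pi i}\Big(\log\frac{p-b_L}{p-a_L}-\log\frac{p-b_R}{p-a_R}\Big),\qquad
N(\zeta)=\exp\Big(-\int_0^\infty\frac{\alpha(\xi+is)}{s-i\zeta}\,ds\Big).
\end{equation}
Without an argument, $\alpha$ denotes the boundary value
\[
\alpha(\xi)=\tfrac12(\one_{I_L}-\one_{I_R})(\xi)+i\nu,\qquad e^{2\pi\nu}=|k_3k_4/(k_1k_2)| .
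\]
The function $N$ is holomorphic and nonzero off the negative imaginary axis. It equals $1+O(\zeta^{-1}\log\zeta)$ at infinity and $N_0(-i\zeta)^\alpha(1+O(\zeta\log\zeta))$ at zero, which defines $N_0$. Write $N_j=N(k_j)$ for $j=1,2,4,*$.

By Plemelj's formula, the functions
\[
(M,Z)=N\cdot\Big(\frac{\zeta-k_2}{\zeta-k_4},\frac{\zeta-k_2}{\zeta-k_3}\Big)\ \ (\Re\zeta>0),\qquad
(M,Z)=N\cdot\Big(\frac{\zeta-k_3}{\zeta-k_1},\frac{\zeta-k_4}{\zeta-k_1}\Big)\ \ (\Re\zeta<0)
\]
are holomorphic and nonzero in the lower half-plane. Let $N^0,M^0$ be the leading powers of $N,M$ at zero. Rotating the contour in \eqref{N} onto the real axis gives, for real $p$,
\begin{equation}\label{mod}
\log|N(\xi-p)|^2=\int_{-\infty}^\xi\frac{(\one_{I_L}-\one_{I_R})(p')}{p'-p}\,dp'\quad(p>\xi).
\end{equation}
For $p<\xi$, the same formula holds with $-\int_\xi^\infty$.

The map $p\mapsto p_*+(\rho_R/\rho_L)(p-p_*)$ takes $I_L$ to $I_R$. If $\xi'$ is the image of $\xi$, then \eqref{mod} gives
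\begin{equation}\label{Nstar}
\log|N_*|^2=\int_\xi^{\xi'}\frac{\one_{I_R}(p)}{p-p_*}\,dp .
\end{equation}
So $|N_*|^2$ lies between $1$ and $\rho_R/\rho_L$, and equals the latter only for $\xi\in I_L\cap I_R$. In particular, for $\rho_L\ne\rho_R$ the number $n$ below has modulus different from $1$, and we may define
\begin{gather*}
n=\sqrt{\rho_R/\rho_L}\,N_*,\qquad \mu=\frac n{1+n},\qquad \beta=N_0^2e^{i\pi\alpha/2}\,\Gamma(1+\alpha)\,t^{-\alpha},\\
Y_\kappa(k)=\frac{(k-k_3)(k-k_4)-(k-k_1)(k-k_2)}{k-\kappa}-\mu(\ell_R-\ell_L).
\end{gather*}
If $\rho_L=\rho_R$, we take $n=1$ and omit $p_*$ and every term with $k_*$ in a denominator. If $b_L=b_R$, we read $Y_{k_1}(k_4)$ as $\ell_R-\mu(\ell_R-\ell_L)$, its value for all other data.

For a pair $\Phi=(\Phi_+,\Phi_-)$, write $[\Phi]=\Phi_+-\Phi_-$. The next lemma solves the spectral problem of the step by the Wiener--Hopf method.

\begin{lemma}\label{lem}
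Let $A_0,A_1\in\mathbb C$, with $A_1=0$ if $k_1>0$, and put $Y=A_0Y_0+A_1Y_{k_1}$. There is a pair $\Phi$, linear in $(A_0,A_1)$, such that $\Phi_\pm$ has spectrum in $\pm k\ge0$, $[\Phi]/\sqrt{\rho_0}\in H^1_{\rm loc}$, and
\[
(D-\xi+a)\Phi_+=(D-\xi+b)\Phi_-\qquad(y\ne0).
\]
For large $|y|$ it is the sum of three parts.
\begin{enumerate}
\item Plane waves $W_je^{ik_jy}$, with $W_1=-\ell_LA_1/N_1$ in $\Phi_-$ on $y<0$; $W_2=Y(k_2)/N_2$ in $\Phi_+$ on $y>0$, if $k_2>0$; and $W_4=-Y(k_4)/N_4$ in $\Phi_-$ on $y>0$, if $k_4<0$.
\item The tail
\[
(N^0,M^0)(y/t)\,\Big(-\frac{k_1A_0}\beta-\frac{i\alpha A_1(1-\mu k_1/k_*)}{\beta y}\Big),
\]
which is independent of $t$.
\item A remainder which, together with its derivative, is $O\big((|A_0|\,|y|+|A_1|)\,|y|^{\Re\alpha-2}\log|y|\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the transform $-i\int_{-\infty}^0e^{-iky}g\,dy$ for $\Im k>0$, and $i\int_0^\infty e^{-iky}g\,dy$ for $\Im k<0$. It takes $e^{i\kappa y}$ to $1/(k-\kappa)$. Take one of $A_0,A_1$ equal to $1$ and the other to $0$, with $\kappa=0$ or $\kappa=k_1$ respectively. Let $g$ have the transforms
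\[
B_L=\frac QN+\frac{\gamma_L}{k-k_*}\quad(\Im k>0),\qquad
B_R=\frac QZ+\frac{\gamma_R}{k-k_*}\quad(\Im k<0),
\]
where
\[
Q=\frac1{k-\kappa}-\frac\mu{k-k_*},\qquad \gamma_L=\frac\mu{N_*},\qquad \gamma_R=\frac{\rho_L}{\rho_R}\gamma_L .
\]
Put $\Phi_+=(D-\xi+b)g$ and $\Phi_-=(D-\xi+a)g$ on each half-line. The differential equation then holds, and $[\Phi]=2\pi\rho_0g$.

The behaviour at $k=\infty$ gives $g(0-)=1-\mu+\gamma_L$ and $g(0+)=1-\mu+\gamma_R$. Hence $\sqrt{\rho_0}\,g$ has the value $(\sqrt{\rho_L}+\sqrt{\rho_R})/(1+n)$ on both sides of zero. For equal densities, $g(0\pm)=1$.

Let $d_J=k-\xi+a_J$ for $\Re k>0$, and $d_J=k-\xi+b_J$ for $\Re k<0$. Then $Z=Nd_R/d_L$, and the definition of $p_*$ gives
\begin{equation}\label{WH}
d_LB_L-g(0-)=d_RB_R-g(0+).
\end{equation}
This says that the transform of $\Phi_+$ has no jump across $k<0$, and that of $\Phi_-$ has none across $k>0$. These are the spectral conditions.

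The function $B_L$ is regular at $k_*$, and \eqref{WH} continues $B_R$ into the two upper quadrants. Deform the inversion contours across the real axis and around the imaginary half-axes. The poles at $k_1$ and at the zeros of $d_R$ give the plane waves.

At $k=0$, the transform of $\Phi_+$ has leading singular part $-k_1Q(-ik)^{-\alpha}/N_0$. The transform of $(-iy)^\gamma$ is $e^{i\pi\gamma/2}\Gamma(1+\gamma)(-ik)^{-\gamma}/k$. Hankel's formula, with $\gamma=\alpha$ or $\gamma=\alpha-1$, now gives the tail of $\Phi_+$. The tail of $\Phi_-$ follows from $(a-\xi)\Phi_+\sim(b-\xi)\Phi_-$. The relative error $O(k\log k)$ in $N$ gives the remainder.
\end{proof}

\section{Riemann problem for Calogero--Sutherland hydrodynamics}

Let $\xi=x/t$ be regular and let $E_j=e^{-itk_j^2/2+\eta k_j}$. Define
\begin{align}
T_1&=-\frac{i\alpha\varpi N_1^2E_1}{t\beta}\Big(\frac1{k_1}-\frac\mu{k_*}\Big)&&\text{for }\xi\in I_L\setminus I_R,\notag\\
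T_2&=-\frac{\beta\,Y_0(k_2)}{k_1k_2\varpi N_2^2E_2}&&\text{for }\xi\in I_R\setminus I_L,\label{T}\\
T_3&=\frac{Y_{k_1}(k_2)N_1^2E_1}{KN_2^2E_2}&&\text{for }a_R<\xi<b_L,\notag
\end{align}
with each $T_j=0$ elsewhere. Their wavenumbers are $q_1=b_L-\xi$, $q_2=\xi-a_R$ and $q_3=K$, and $T_j$ depends on $\eta$ only through the factor $e^{-q_j\eta}$. At $\eta=0$ they are functions of $\xi$ multiplied, respectively, by
\[
t^{i\nu}e^{-i(x-b_Lt)^2/2t},\qquad t^{-i\nu}e^{i(x-a_Rt)^2/2t},\qquad e^{iK(x-(a_R+b_L)t/2)} .
\]
Set
\begin{gather}
\Omega=\big(I_R\cap(-\infty,\xi)\big)\cup\big(I_L\cap(\xi,\infty)\big),\qquad \bar\rho=\frac{|\Omega|}{2\pi},\notag\\
\tau=1-\sum_jT_j,\qquad \rho^\eta=\bar\rho+\frac1\pi\Re\frac{\sum_jq_jT_j}\tau .\label{rho}
\end{gather}
The corresponding wave function $u^\eta$ is given in \eqref{uas} below. The amplitudes are expressed through
\[
\lambda=\frac{|\Delta_a/\ell_L+n\Delta_b/\ell_R|}{|1+n|},\qquad
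\sigma=\frac{|1/\ell_L+n/\ell_R|}{|1+n|}.
\]

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
Zone&Rays&Amplitudes at $\eta=0$\\
\hline
slow fan&$\xi\in I_L,\ \xi<a_R$&$|T_1|^2=1-\sigma^2\ell_R(b_R-a_L)k_1/k_4$\\
fast fan&$\xi\in I_R,\ \xi>b_L$&$|T_2|^2=1-\sigma^2\ell_L(b_R-a_L)k_2/k_3$\\
shelf&$\xi\in I_L\cap I_R$&$|T_3|^2=\lambda^2=1-\sigma^2K(b_R-a_L)$\\
fast DSW&$\xi\in I_L,\ \xi>b_R$&$|T_3|=\lambda m,\quad|T_1|^2=(1-m)(1-\lambda^2m),\quad m=\ell_Rq_1/(\Delta_bq_2)$\\
slow DSW&$\xi\in I_R,\ \xi<a_L$&$|T_3|=\lambda m,\quad|T_2|^2=(1-m)(1-\lambda^2m),\quad m=\ell_Lq_2/(\Delta_aq_1)$\\
overlap&$b_R<\xi<a_L$&$|T_3|^2=\ell_L\ell_R/(\Delta_a\Delta_b)$\\
\hline
\end{tabular}
\caption{The oscillatory zones. On all other rays $\tau=1$.}\label{tab}
\end{table}

We call a ray \emph{resonant} if $\sum_j|T_j|=1$ at $\eta=0$.

\begin{theorem}\label{th2}
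Let $\mathcal K$ be a compact set of regular rays, and let $t\to\infty$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ and $\varepsilon>0$, uniformly for $x/t\in\mathcal K$,
\[
P_\eta\varrho_t(x)=\rho^\eta(t,x)+O(t^{-1/2+\varepsilon}).
\]
\item[(b)] Suppose $\mathcal K$ contains no resonant ray. Then, uniformly for $x_0/t\in\mathcal K$, we have $u-u^0\to0$ in $L^2(x_0-1,x_0+1)$, and $\varrho_t-\rho^0dx\to0$ in total variation on that interval.
\item[(c)] The amplitudes are those of Table~\ref{tab}, and $\sum_j|T_j|\le1$. The resonant rays are the rays in the shelf or in a DSW on which $\lambda=1$. They are isolated, unless $\rho_L=\rho_R$ and $v_L-v_R=2\pi\rho_L$.
\end{enumerate}
\end{theorem}

We prove (c) first. We then build an approximate solution of $(\A-z)f=u_0$, whose error is controlled by self-adjointness.

\subsection{Amplitudes}

Formula \eqref{mod} gives the following values.
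\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
\hline
&$|N_1|^2$&$|N_2|^2$&$e^{\pi\nu}|N_0|^2$&$|N_*|^2$\\
\hline
slow fan&$q_1/\ell_L$&&$k_4/(k_2q_1)$&$k_*/(a_L-p_*)$\\
fast fan&&$\ell_R/q_2$&$|k_4|$&$(b_R-p_*)/k_*$\\
shelf&$K/\ell_L$&$\ell_R/K$&&$\rho_R/\rho_L$\\
fast DSW&$Kq_1/(\ell_L\Delta_b)$&$q_2/K$&$1/q_1$&$k_*/(b_L-p_*)$\\
slow DSW&$K/q_1$&$\ell_R\Delta_a/(Kq_2)$&$k_3k_4/q_1$&$(a_R-p_*)/k_*$\\
overlap&$K/\Delta_b$&$\Delta_a/K$&&$\Delta_a/\Delta_b$\\
\hline
\end{tabular}
\end{center}
We have $K|Y_{k_1}(k_2)|=\ell_L\ell_R\lambda$ and $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$. Hence \eqref{T} yields
\[
|T_1|^2=(1+e^{2\pi\nu})\Big|\frac{N_1}{N_0}\Big|^4\Big|\frac1{k_1}-\frac\mu{k_*}\Big|^2,\quad
|T_2|^2=\frac{|N_0/N_2|^4\,|Y_0(k_2)|^2}{(1+e^{2\pi\nu})k_1^2k_2^2},\quad
|T_3|=\frac{\ell_L\ell_R\lambda}{K^2}\Big|\frac{N_1}{N_2}\Big|^2 .
\]
Multiply an identity of Table~\ref{tab} by $|1+n|^2$, squaring it first if necessary, and insert the known value of $|n|^2$. Both sides become affine in $\Re n$, and comparison of the two coefficients verifies the identity. In the fast DSW, for example, the coefficient of $2\Re n$ in $|1+n|^2|T_1|^2/(1-m)$ is
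\[
\frac{Kk_3}{\ell_Lk_2}=1-\frac{m\Delta_a\Delta_b}{\ell_L\ell_R}.
\]

In a fan, $\sigma\ne0$ by \eqref{Nstar}, so the amplitude is less than $1$. The same is true in the overlap, where $\Delta_a>\ell_R$ and $\Delta_b>\ell_L$. In a DSW we have $0<m<1$, and the Cauchy--Schwarz inequality gives
\[
\sqrt{(1-m)(1-\lambda^2m)}+\lambda m\le1,
\]
with equality exactly when $\lambda=1$.

If $\rho_L=\rho_R$, then $\lambda=|v_L-v_R|/(2\pi\rho_L)$. Otherwise \eqref{N} gives
\begin{equation}\label{nprime}
\frac{n'(\xi)}{n(\xi)}=\frac{\alpha(\xi)}{\xi-p_*},
\end{equation}
so $n$ is analytic and not algebraic. On the shelf, $n=(\rho_R/\rho_L)e^{i\vartheta}$ with $\vartheta$ nonconstant, and $\lambda=1$ means $e^{i\vartheta}=-1$. In a DSW, $|n|^2$ is rational and nonconstant. There $\lambda\equiv1$ would be a nontrivial affine relation between $|n|^2$ and $\Re n$, and would make $n$ algebraic. This proves (c).

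\subsection{Matching}

Fix $\eta>0$. By (c), $|\tau|$ is bounded below on $\mathcal K$. The pair $H_\pm=1\pm2\pi t\Pi_\pm h$ satisfies
\begin{equation}\label{R}
\mathcal RH:=\Big(D+\frac yt-\xi-\frac{i\eta}t\Big)[H]+aH_+-bH_-=0\qquad(y\ne0).
\end{equation}
For $|y|\ll t$ this is the equation of Lemma~\ref{lem}. On the scale $\zeta=y/t$, with $D$ and $\eta/t$ neglected, it is solved by
\[
\mathcal O=(Nr,Mr),\qquad r(\zeta)=1+\frac{c_0}\zeta+\frac{c_2}{\zeta-k_2},
\]
where $c_2=0$ if $k_2<0$. The poles of $\mathcal O$ away from zero are turning points. They lie at $k_1$ if $k_1<0$, at $k_2$ if $k_2>0$, and at $k_4$ if $k_4>0$. Their residues are
\[
R_1=-\ell_LN_1r(k_1),\qquad R_2=N_2c_2,\qquad R_4=-\ell_RN_4r(k_4).
\]
The pole at $k_2$ is in $\mathcal O_+$, and the other two are in $\mathcal O_-$.

A pole is smoothed by the Fresnel integrals
\[
P_\pm(s)=\mp i\int_0^\infty e^{\pm is\kappa+it\kappa^2/2}\,d\kappa,
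\]
which satisfy $(tD+s)P_\pm=1$ and, for $|s|\gg\sqrt t$,
\begin{equation}\label{P}
P_\pm(s)=\frac1s\mp\frac\varpi t\,e^{-is^2/2t}\,\one_{\mp s>0}+O(t|s|^{-3}).
\end{equation}
Put $e_j=e^{ik_jy-iy^2/2t-\eta y/t}$. A pole of $\mathcal O_-$ thus has the wave $\varpi R_jE_je_j$ on its right, and the pole of $\mathcal O_+$ has $-\varpi R_2E_2e_2$ on its left. Equating these waves, and the behaviour of $\mathcal O$ at zero, with those of Lemma~\ref{lem} gives
\begin{equation}\label{match}
\begin{aligned}
A_1&=\varpi N_1^2E_1r(k_1)&&(k_1<0),&\qquad c_2&=-\frac{Y(k_2)}{\varpi N_2^2E_2}&&(k_2>0),\\
A_0&=-\frac\beta{k_1}\Big(1-\frac{c_2}{k_2}\Big)&&(\Re\alpha\le0),& c_0&=-\frac{i\alpha A_1}{t\beta}\Big(1-\frac{\mu k_1}{k_*}\Big)&&(\Re\alpha\ge0).
\end{aligned}
\end{equation}
Each unknown is zero when its condition fails. When $\Re\alpha=0$, we omit $c_0$ and $A_0$ from the right-hand sides of the first line. This leaves a mismatch $O(1)$ between the wave amplitudes.

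The linear system \eqref{match} has determinant $\tau$. Its solution has
\begin{equation}\label{c}
c_2=-\frac{q_2T_2+q_3T_3}\tau,\qquad c_0=-\frac{q_1T_1}\tau+O(t^{-1/2}),
\end{equation}
with $A_1=O(t^{1/2})$ and $A_0=O(t^{-\Re\alpha})$. One wave continues to $y=+\infty$. Its amplitude is $W_4=-Y(k_4)/N_4$ if $k_4<0$, and $W_4=\varpi R_4E_4$ if $k_4>0$. We define
\begin{equation}\label{uas}
u^\eta=-\frac{W_4\,e^{iz^2/2t}}{2\pi\sqrt{\rho_R}\,\varpi}.
\end{equation}

\subsection{Error estimate}

Call a number, or a function in $L^2(\R)$, \emph{small} if its size is $O(t^{-1/2+\varepsilon})$. Suppose that $H_\pm-1\in L^2$ and $[H]/\sqrt{\rho_0}\in H^1_{\rm loc}$, and put $\tilde f=u_0[H]/(2\pi t\rho_0)$. Then
\begin{equation}\label{res}
(\A-z)\tilde f-u_0=u_0\Big(\frac{\mathcal RH}{2\pi\rho_0}+\Pi_-(H_+-1)+\Pi_+(H_--1)\Big).
\end{equation}
We construct $H$ so that all three terms are small. Since $\|(\A-z)^{-1}\|\le1/\eta$, it will follow that $f-\tilde f$ is small.

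Let $\Phi$ be the pair of Lemma~\ref{lem}, with the coefficients \eqref{match}. Put
\[
\mathcal O^0=(N^0,M^0)\Big(-\frac{k_1A_0}\beta+\frac{c_0}\zeta\Big),\qquad
\Psi=\Phi-\mathcal O^0-(\text{plane waves}).
\]
For each of the three values of $\Re\alpha$, the matching conditions give
\begin{equation}\label{bd}
\begin{aligned}
|\mathcal O-\mathcal O^0|+|\zeta\partial_\zeta(\mathcal O-\mathcal O^0)|&\lesssim(|\zeta|^{1/2}+t^{-1/2})\,|\log|\zeta||&&(|\zeta|\ll1),\\
|\Psi|+|\partial_y\Psi|&\lesssim(t^{1/2}|y|^{-3/2}+|y|^{-1})\log(2|y|)&&(|y|\ge1).
\end{aligned}
\end{equation}
Start from $H=\mathcal O-\mathcal O^0+\Phi$. Regarded as boundary distributions, its components have exactly one-sided spectra. Away from zero and the poles,
\begin{equation}\label{RH}
\mathcal RH=D[\mathcal O-\mathcal O^0]+\frac yt[\Phi-\mathcal O^0]-\frac{i\eta}t[H].
\end{equation}
We make three modifications.

\emph{Cutoffs.} Multiply $\mathcal O-\mathcal O^0$ by $1-\chi(y)$, and $\Psi$ by $\chi(y/t)$. By \eqref{bd} both changes are small. Now $H=\Phi$ near zero, so the continuity condition holds. By \eqref{bd} and \eqref{RH}, the residual is small apart from the contributions of the poles and the plane waves.

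\emph{Poles.} Let $\chi_j(\zeta)$ be a cutoff to a small fixed neighbourhood of the pole $k_j$. Put $\varphi_j=\chi_je^{-\eta(\zeta-k_j)}$ and $s=y-tk_j$. To the component $H_\pm$ that contains the pole, add
\begin{equation}\label{pole}
tR_j\,\varphi_j(y/t)\Big(P_\pm(s)-\frac1{s\pm i0}\Big).
\end{equation}
Where $\chi_j=1$, that component of $\mathcal O$ becomes $tR_j\varphi_jP_\pm$ plus a smooth function of $\zeta$. There
\[
\Big(D+\frac st-\frac{i\eta}t\Big)(t\varphi_jP_\pm)=\varphi_j,
\]
so the residual of the corrected pair $\mathcal O$ is $O(1/t)$. Where $\chi_j$ varies, \eqref{P} shows that \eqref{pole} is $\chi_j$ times the wave found above, plus $O(1/t)$. The same holds after differentiation. An error $O(1/t)$ on a length $O(t)$ is small.

The bracket in \eqref{pole} has a one-sided Fourier transform bounded by $Ctk^2$. Convolving it with $t\hat\varphi_j(tk)$ shows that the part of \eqref{pole} with wavenumbers of the wrong sign has norm $O(t^{-1/2})$.

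\emph{Waves.} Fix a small $\delta>0$. For each plane wave of $\Phi$, add on its half-line
\[
W_j\big(1-\chi(y/t^\delta)\big)\big(\theta_je_j-e^{ik_jy}\big).
\]
Here $\theta_4=1$. For $j=1,2$, $\theta_j$ equals $1-\chi_j$ between $0$ and $tk_j$, and vanishes beyond $tk_j$. If $k_4>0$, continue the wave from that pole by adding $W_4(1-\chi_4)e_4$ to $H_-$ for $y>tk_4$.

In its own component and half-line, each $e_j$ solves \eqref{R} exactly. The waves join those of \eqref{pole} up to the mismatch $O(1)$, which contributes $O(1/t)$ to the residual. The remaining error is $O(t^{\delta-1/2})$ on $|y|\lesssim t^\delta$, which is small if $\delta<2\varepsilon/3$. The added terms have local wavenumbers of the correct sign, bounded away from zero, and amplitudes that vary on scales of at least $t^\delta$. Repeated integration by parts shows that their wrong-sign parts decay faster than any power of $t$.

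All three terms of \eqref{res} are now small, and $\|\tilde f\|=O(1)$.

\begin{proof}[Proof of Theorem~\ref{th2}(a)]
Pair \eqref{res} with $\chi(y/X)\tilde f$, take imaginary parts and let $X\to\infty$. Up to a small term,
\[
\eta\|\tilde f\|^2=\frac1{2\pi t}\Im\int[H]\,dy,
\]
where the integral is taken symmetrically at infinity. The waves and $\Psi$ contribute small terms, as does \eqref{pole} by the bound on its Fourier transform. So does the cutoff at zero, since $\mathcal O^0$ is $O(t^{1/2})$ as a distribution in $y$. This leaves $(2\pi)^{-1}\Im\int[\mathcal O]\,d\zeta$.

The functions $N-1-\log N$ and $M-1-\log M$ integrate to zero by Cauchy's theorem. Hence
\[
\Im\int(N-M)\,d\zeta=\Im\int(\log N-\log M)\,d\zeta=\pi|\Omega| .
\]
Each pole $c_j/(\zeta-k)$ of $r$ adds $-2\pi ic_j$ to $\int[\mathcal O]\,d\zeta$. Therefore $\eta\|f\|^2=\pi\bar\rho-\Re(c_0+c_2)$ up to a small term, and \eqref{c} gives (a).
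\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(b)]
For $y>Ct$, with $C$ large, $\tilde f=\varpi u^\eta/(tE)+O(1/y)$. By \eqref{avg}, $u(t,z)-u^\eta$ is small for each $\eta>0$.

In the absence of resonance, $|\tau|$ is bounded below uniformly in $\eta\ge0$. The limit superior, as $t\to\infty$, of the norm of $\tilde f$ on $y<Ct$ is then bounded uniformly in $0<\eta\le1$. Integrating over $y>Ct$ gives
\[
\eta\|\tilde f\|^2=\pi|u^\eta|^2+O(\eta)+o(1).
\]
Compare this with (a), letting first $t\to\infty$ and then $\eta\to0$. We obtain $\rho^0-|u^0|^2\to0$ uniformly.

Take any sequence $t\to\infty$ with $x_0/t\in\mathcal K$. Pass to a subsequence along which $x_0/t$ and all the phases converge. Then $u^\eta(t,x_0+x)$ tends to a holomorphic function $U(x+i\eta)$ which is continuous up to the real axis. By (a), $\varrho_t(x_0+\cdot)$ tends weakly to $|U|^2dx$.

By \eqref{spec}, $\|f(x+i\eta)\|\le\|f(x+i)\|/\eta$ for $\eta\le1$. So \eqref{avg} gives $|u|\lesssim1/\eta$, uniformly in $t$. With this bound, convergence of $u(t,x_0+z)$ to $U$ in the upper half-plane implies convergence of the boundary values as distributions. Since $|u|^2dx\le\varrho_t$, the convergence is strong in $L^2_{\rm loc}$, and the local mass of the atoms tends to zero.
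\end{proof}

\subsection{Cases (i)--(v)}

In the numbering of \cite{ENS}, the zones occur from left to right as follows.
\begin{center}
\begin{tabular}{lll}
(i)&$a_L<a_R<b_R<b_L$&slow fan, shelf, fast DSW\\
(ii)&$a_R<a_L<b_R<b_L$&slow DSW, shelf, fast DSW\\
(iii)&$a_R<a_L<b_L<b_R$&slow DSW, shelf, fast fan\\
(iv)&$a_L<a_R<b_L<b_R$&slow fan, shelf, fast fan\\
(v)&$a_L<b_L<a_R<b_R$&slow fan, vacuum, fast fan
\end{tabular}
\end{center}
In the fans and on the shelf, a single term $T$ is present. Its wavenumber is $2\pi\bar\rho$, so \eqref{rho} becomes
\[
\rho^0=\bar\rho\,\frac{1-|T|^2}{|1-T|^2}.
\]
On the shelf, $\bar\rho=\rho_i:=K/2\pi$ and
\begin{equation}\label{shelf}
|T|=\frac{|(\rho_i-\rho_L)+(\rho_i-\rho_R)e^{i\vartheta}|}{|\rho_L+\rho_Re^{i\vartheta}|}.
\end{equation}
For equal densities this is the nonzero constant $|v_L-v_R|/(2\pi\rho_L)$. For unequal densities it vanishes at most on isolated rays, since $\vartheta$ is nonconstant. The shelf is therefore never flat.

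In the same way, the amplitude in a fan can vanish only on isolated rays, because $n$ is not algebraic; for equal densities it does not vanish at all. In a DSW, $\lambda$ vanishes on at most one ray, because $|n|$ is strictly monotone or $\lambda$ is a nonzero constant. Every DSW thus has a second phase, with wavenumber $K$.

\subsection{Case (vi): overlapping DSWs}

Here $a_R<b_R<a_L<b_L$. The slow DSW occupies $I_R$ and the fast DSW occupies $I_L$. Between them,
\[
\rho^0=\rho_L+\rho_R+\frac K\pi\Re\frac{T_3}{1-T_3},\qquad
|T_3|^2=\frac{4\pi^2\rho_L\rho_R}{(v_L-v_R)^2-\pi^2(\rho_L-\rho_R)^2}.
\]
This is a periodic wave of constant amplitude, as anticipated in \cite{ENS}. Its wavenumber is $K=v_L-v_R+\pi(\rho_L+\rho_R)$ and its speed is $(a_R+b_L)/2$.

The wave does not continue the primary phase of either DSW. Indeed, $|T_1|\to0$ as $\xi\downarrow a_L$, and $|T_2|\to0$ as $\xi\uparrow b_R$. It is the second phase that passes through all three zones.

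\section{Comparison with DSW fitting}

The edge speeds of \cite{ENS} are exactly $a_L,b_L,a_R,b_R$. Its fan profiles and shelf level equal $\bar\rho$, and its harmonic-edge wavenumbers are the limits of $q_1$ and $q_2$. Theorem~\ref{th2} confirms all of these.

The amplitudes are different. In the fast DSW, $T_1$ and $T_3$ have the distinct phase speeds $(\xi+b_L)/2$ and $(a_R+b_L)/2$. Every pair of phases is therefore attained, up to $o(1)$, within a bounded space-time distance of any point far along a ray. By \eqref{rho}, the upper envelope of $\rho^0$ is
\[
\bar\rho+\frac1\pi\,\frac{q_1|T_1|+K|T_3|}{1-|T_1|-|T_3|}.
\]
As $\xi\uparrow b_L$, the denominator is $\frac12m(1-\lambda)^2+O(m^2)$. If $\lambda(b_L)\ne1$, the envelope tends to $\rho_R+A$, where
\[
A=A_s\,\frac{1+\lambda\ell_R/\Delta_b}{(1-\lambda)^2},\qquad A_s=\frac{K\Delta_b}{\pi^2\rho_R},
\]
and $\lambda$ is evaluated at $b_L$. Here $A_s$ is the lead soliton amplitude predicted in \cite{ENS}. For equal densities $A=2A_s/(1-\lambda)^2$, so the two differ by a factor of two even in the limit of a weak jump.

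On a resonant ray the envelope is infinite. This happens for simple data.

\begin{corollary}
If $v_L=v_R$ and $\rho_L>(7+4\sqrt3)\rho_R$, then $\limsup_{t\to\infty}\|\varrho_t\|_{L^\infty}=\infty$, where a measure with an atom has infinite norm.
\end{corollary}

\begin{proof}
By Galilean invariance take $v_L=v_R=0$, so that $p_*=0$ and we are in case (i). The function $\nu$ is odd, and $\int_\R\nu(p)\,dp/p=0$ because $\alpha(p)/p$ is holomorphic above the axis. By \eqref{nprime},
\[
\vartheta(b_R)=\frac1\pi\int_0^{b_R}\Big(\operatorname{artanh}\frac p{b_L}-\operatorname{artanh}\frac p{b_R}\Big)\frac{dp}p\in\Big(-\frac\pi8,0\Big).
\]
Hence $\lambda(b_R)<1$. At $\xi=b_L$ we have $|n|=s:=\sqrt{\rho_R/\rho_L}$, and $\Delta_b=-\Delta_a=(\ell_L-\ell_R)/2$. The triangle inequality gives
\[
\lambda(b_L)\ge\frac{(1-s)^2}{2s}>1,
\]
since $s<2-\sqrt3$. By continuity, the fast DSW contains a resonant ray.

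Choose points near this ray, with $t\to\infty$, at which both phases tend to zero. Theorem~\ref{th2}(a) gives $\limsup\|\varrho_t\|_{L^\infty}\ge c/\eta$ for every small $\eta>0$.
\end{proof}

We add a heuristic explanation, which the proofs do not use. Linearise \eqref{CS} about a state of rest with density $\rho$, and impose a velocity jump $\Delta=v_L-v_R$. The density perturbation has Fourier transform $\rho\Delta\sin(\omega t)/\omega$, with $\omega=k(\pi\rho-|k|/2)$. The zeros of $\omega$ at $k=\pm2\pi\rho$ contribute $(\Delta/\pi)\cos2\pi\rho x$ throughout $|x|<\pi\rho t$. This amplitude agrees with \eqref{shelf}.

For a smoothed step, $\Delta$ is replaced by the Fourier transform of $-\partial_xv$ at $2\pi\rho$. That is exponentially small for a hyperbolic tangent which is wide compared with $1/(2\pi\rho)$. The computations in \cite{ENS} used such smoothing, mostly with $2\pi\rho\approx30$. This may explain why they agree with the single-phase theory, but we have not proved a theorem for smoothed steps.

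\section{Conclusions}

We have obtained the long-time density and wave function for all six patterns of the CS Riemann problem, with explicit amplitudes and phases. DSW fitting gives the correct edge speeds and mean levels. For a sharp step, however, its single-phase hypothesis fails. Scattering at the step adds a second phase to each DSW and leaves persistent oscillations in the fans and on the shelf. It can also make the density unbounded.

Our estimates exclude the four edge rays and the ray $p_*$. In particular, $A$ is a limit of the envelope and not a statement about the first individual soliton. The edge layers, uniqueness, and whether $\Sigma$ can be nonempty remain open.

\end{document}
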